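\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Dense subsemigroups of connected Lie groups]{Dense subsemigroups of connected Lie groups and their minimal number of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every connected Lie group, the least number of elements which generate a dense subsemigroup. The answer is a formula in terms of the cocycles and the invariant convex cones of the irreducible real representations. It comes from a non-commutative Kronecker theorem: a subsemigroup is dense if and only if it is dense in the reductive quotient and none of its orbits in an irreducible affine action without fixed point lies in a half-space. For amenable groups this solves the semigroup problem of Melbourne, Ni\c{t}ic\u{a} and T\"or\"ok. The method also proves their conjecture on transitive extensions of hyperbolic sets for all amenable groups, including those of exponential growth, without any bunching hypothesis.
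\end{abstract}

\maketitle

\section{Introduction}

The study of dense finitely generated subsemigroups of Lie groups goes back to Kronecker. For a topological group $G$ let $d_mG$ and $d_{gr}G$ be the least number of elements which generate a dense subsemigroup and a dense subgroup, respectively. Abels and Manoussos \cite{AM} reduced Feldman's problem on the number of commuting matrices needed for a dense orbit to the computation of $d_mG$ for abelian Lie groups. They proved that $d_mG=d_{gr}G=1+\dim\Hom(G,\R)$ if $G\neq 1$ is connected and abelian. The number $d_{gr}G$ has since been computed for all connected Lie groups by Abels and Noskov \cite{AN1}, \cite{AN2}. For semigroups there are results on special classes. Abels and Vinberg showed that $d_mG=2$ for semisimple groups with finite center \cite{AV1}, and that a closed subsemigroup of a simply connected nilpotent group is a group or lies in a half-space \cite{AV2}. Javaheri treated triangular matrices \cite{J}. Lui, Ni\c{t}ic\u{a} and Venkatesh \cite{LNV} treated groups of homotheties and translations, for which the two numbers may differ: the connected $ax+b$ group has $d_{gr}=2$ and $d_m=3$.

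In this paper we compute $d_mG$ for \textit{every connected Lie group}. A \textit{module} is a continuous representation $\rho$ of $G$ on a finite dimensional real vector space $V$. Let $Z^1(G,V)$ be the space of continuous maps $u:G\to V$ with $u(gh)=u(g)+\rho(g)u(h)$. Such a cocycle defines an affine action $g*v=\rho(g)v+u(g)$, and $u$ is a coboundary exactly if this action has a fixed point. We call an irreducible module \textit{ordered} if it contains an invariant closed convex cone other than $0$ and $V$. All dimensions are real dimensions.

\begin{theorem}\label{formula}
Let $G\neq 1$ be a connected Lie group. Then $d_mG$ is the least positive integer $n$ with the following properties.
\begin{enumerate}
\item[(a)] $n\geq 2$ if $G$ is not abelian.
\item[(b)] For every irreducible module $V$ we have
\[
\dim Z^1(G,V)\leq n\cdot\dim V,
\]
and the inequality is strict if $V$ is ordered.
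\end{enumerate}
\end{theorem}

The trivial module is ordered and contributes the number found in \cite{AM}. Apart from it, only composition factors of the adjoint representation have to be checked. Table \ref{table1} lists some examples. Its last two rows show the effect of the light cone.

\begin{corollary}\label{gap}
We have $d_mG=d_{gr}G+1$ if there is an ordered irreducible module $V$ with $\dim Z^1(G,V)=d_{gr}G\cdot\dim V$. Otherwise $d_mG=d_{gr}G$.
\end{corollary}

\begin{table}[ht]
\caption{Minimal number of generators of a dense subsemigroup ($m\geq1$, $k\geq3$).}\label{table1}
\begin{center}
\begin{tabular}{|c|c|}\hline
$G$ & $d_mG$\\ \hline\hline
semisimple, with finite or infinite center & $2$\\ \hline
nilpotent or reductive, not abelian & $\max(2,1+\dim\Hom(G,\R))$\\ \hline
$\R^m\rtimes\R_{>0}$ & $m+2$\\ \hline
$\C^m\rtimes\C^*$ & $m+1$\\ \hline
$(\R^k)^m\rtimes SO(k)$ & $1+\lceil m/k\rceil$\\ \hline
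$(\R^k)^m\rtimes SO^0(k-1,1)$ & $2+\lfloor m/k\rfloor$\\ \hline
\end{tabular}
\end{center}
\end{table}

Behind the formula is a density criterion for arbitrary subsemigroups. Throughout the paper $G$ is a connected Lie group with radical $R$, and
\[
N=\overline{[G,R]},\qquad L=G/N .
\]
The group $N$ is connected and nilpotent and acts trivially on every irreducible module. The group $L$ is reductive, by which we mean that its Lie algebra is.

\begin{theorem}\label{criterion}
A subsemigroup $S$ of $G$ is dense if and only if the following two conditions hold.
\begin{enumerate}
\item[(a)] The image of $S$ in $L$ is dense.
\item[(b)] If $V$ is irreducible and $u\in Z^1(G,V)$ is not a coboundary, then no orbit $S*v$ is contained in an affine half-space of $V$.
\end{enumerate}
\end{theorem}

If the semisimple part of $L$ has finite center, condition (a) can be put in a similar form, with horoballs in place of half-spaces; see proposition \ref{horo}. The criterion is simplest if $G$ is \textit{amenable}, that is, if $G/R$ is compact. By a \textit{half-space semigroup} we mean a set $\{g\,;\,u(g)\geq0\}$, where $u\neq0$ is a cocycle with values in a one-dimensional module. These are the semigroups which occur in Lawson's description \cite{La} of the maximal subsemigroups with interior points.

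\begin{corollary}\label{amen}
A subsemigroup of an amenable connected Lie group is dense if and only if it generates a dense subgroup and is contained in no half-space semigroup.
\end{corollary}

The \textit{semigroup problem}, which arose in the work of Melbourne, Ni\c{t}ic\u{a} and T\"or\"ok \cite{MNT}, asks whether a typical finite set which generates a dense subgroup and lies in no proper subsemigroup with interior points generates a dense subsemigroup. See \cite{LNV} and \cite{NT} for the known cases. By corollary \ref{amen} the answer is yes for all amenable groups, and for every such set.

That problem was posed as a step towards a conjecture in dynamics. Let $f$ be a smooth diffeomorphism of a compact manifold $\mathcal M$ and let $X$ be a hyperbolic basic set which is not a periodic orbit. A map $\beta:\mathcal M\to G$ is called \textit{transitive} if the map $(x,g)\mapsto(fx,g\beta(x))$ of $X\times G$ has a dense forward orbit. It is called \textit{separated} if for some continuous $\gamma:X\to G$ all the elements $\gamma(x)^{-1}\beta(x)\gamma(fx)$, $x\in X$, lie in one proper subsemigroup with interior points. A separated map is not transitive. The conjecture of \cite{MNT} says that generically there is no other obstruction.

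\begin{theorem}\label{dyn}
Let $G$ be an amenable connected Lie group and let $0<r<\infty$, where $C^1$ is to be read as Lipschitz. Then the set of non-separated maps in $C^r(\mathcal M,G)$ has a dense subset which is open in $C^r(\mathcal M,G)$ and consists of transitive maps.
\end{theorem}

The cases of compact groups and of vector groups are due to Field, Melbourne and T\"or\"ok \cite{FMT}, see also \cite{NP}, and we use them. The survey \cite{NT} describes the results for certain semidirect products of compact and abelian or nilpotent groups. All of those groups have polynomial growth. In theorem \ref{dyn} the expansion in the fibre may be much stronger than the hyperbolicity of $f$.

The paper is organized as follows. In section 2 we reduce density to a coarse property, cocompactness. In section 3 we find the obstructions to cocompactness and prove theorem \ref{criterion} and corollary \ref{amen}. Section 4 contains the proof of theorem \ref{formula}, and section 5 that of theorem \ref{dyn}.

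\section{A cocompact subsemigroup which is dense in the reductive quotient is dense}

For the sake of section 5 we work with objects a little more general than subsemigroups. A \textit{system} over $G$ consists of a compact metric space $Y$, a semigroup $\Sigma$ acting on $Y$ from the right by maps of Lipschitz constant at most $1/2$, and continuous maps $c(\cdot,\sigma):Y\to G$ such that $c(y,\sigma\sigma')=c(y,\sigma)c(y\sigma,\sigma')$ and
\begin{equation}\label{equi}
c(y',\sigma)\,c(y,\sigma)^{-1}\to1\quad\text{as }d(y,y')\to0,\text{ uniformly in }y,y',\sigma .
\end{equation}
Then $\Sigma$ acts on $P=Y\times G$ by $(y,g)\sigma=(y\sigma,g\,c(y,\sigma))$. This action commutes with the action $h(y,g)=(y,hg)$ of $G$. Orbits are $\Sigma$-orbits. We call $P$ \textit{minimal} if every orbit is dense, and \textit{cocompact} if some compact set meets every orbit. For a closed normal subgroup $M$ we have the system $P/M$ over $G/M$.

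A subsemigroup $S$ of $G$ is the case where $Y$ is a point and $\Sigma=S$. Minimality then means that $S$ is dense. Only this case is needed for theorems \ref{formula} and \ref{criterion}.

\begin{theorem}\label{coco}
If $P$ is cocompact and $P/N$ is minimal, then $P$ is minimal.
\end{theorem}

We begin with three lemmata. The first shows that cocompactness is stable. It is a covering argument of a kind familiar from iterated function systems, compare \cite{HN}.

\begin{lemma}\label{open}
Let $O\subset P$ be open and relatively compact, and suppose that $O$ meets every orbit. Then there is a finite set $F\subset\Sigma$ such that every point of $O$ is moved into $O$ by an element of $F$, and every point of $P$ by a product of elements of $F$. The same $F$ works for every $c'$ such that $c'(\cdot,\sigma)$ is uniformly close enough to $c(\cdot,\sigma)$ for $\sigma\in F$.
\end{lemma}
\begin{proof}
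Let $O\subset Y\times D$ with $D$ compact, and let $U$ be a compact neighborhood of $1$. By compactness there is a finite $F$ such that each point of $Y\times UD$ is moved into $O$ by an element of $F$, and this persists for $c'$. A point of $Y\times U^nD$ is a translate of a point of $Y\times UD$ by an element of $U^{n-1}$, so it can be moved into $Y\times U^{n-1}D$. The sets $U^nD$ cover $G$.
\end{proof}

For subsemigroups the next lemma should be compared with \cite{AV2}, where cocompactness is also the main tool.

\begin{lemma}\label{stab}
Suppose that $P$ is cocompact and that all orbits in $Y$ are dense. Then there are a closed cocompact subgroup $H$ of $G$ and a closed set $Z\subset P$, whose fibres over $Y$ are cosets $Hg$, such that the orbit closures are the translates of $Z$. For a closed normal subgroup $M$, the system $P/M$ is minimal if and only if $HM$ is dense. In particular, the closure of a cocompact subsemigroup is a group.
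\end{lemma}
\begin{proof}
Let $Q$ be a compact set meeting every orbit. Every non-empty closed invariant set meets $Q$, so there is a minimal one, say $Z$. Let $H$ be its stabilizer in $G$. Two translates of $Z$ are equal or disjoint, so the non-empty fibres of $Z$ are cosets $Hg$.

Let $U$ be a compact symmetric neighborhood of $1$ and choose $\delta$ such that the elements in \eqref{equi} lie in $U$ for $d(y,y')<\delta$. Let $(y,g),(y',g')\in Z$ with $d(y,y')<\delta$. Choose products $\sigma_n$ of at least $n$ elements of $\Sigma$ with $(y,g)\sigma_n\in Q$. Along a subsequence $(y,g)\sigma_n\to q\in Z$ and $c(y',\sigma_n)c(y,\sigma_n)^{-1}\to h\in U$. Then $(y',g')\sigma_n\to g'hg^{-1}q$. Hence $g'hg^{-1}\in H$, so the fibre over $y'$ meets $gU$.

The projection of $Z$ is dense in $Y$, so finitely many $\delta$-balls with centers in it cover $Y$. Thus there is a compact $D\subset G$ which meets all non-empty fibres. As $Z$ is closed, no fibre is empty, and $Z=HZ_0$ with $Z_0$ compact. So the translates of $Z$ cover $P$ and are the orbit closures. Since $Z$ meets $gQ$ for every $g$, the group $H$ is cocompact. Finally the closure of $MZ$ is $\overline{HM}Z_0$, whose fibres are cosets of $\overline{HM}$.
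\end{proof}

\begin{lemma}\label{rigid}
If $H$ is a closed cocompact subgroup of $G$ and $HN$ is dense, then $H=G$.
\end{lemma}
\begin{proof}
We use induction on $\dim N$ and may assume $N\neq1$. Let $A$ be of least positive dimension among the closed connected subgroups of the center of $N$ which are normal in $G$. By induction $HA$ is dense. If $A$ is central in $G$, then $H$ contains all commutators of $HA$, hence $H\supset N$ and $H=G$.

Otherwise $A$ is not a torus, so it is a vector group and its Lie algebra $\mf a$ is a non-trivial irreducible module. The spaces $\mf h\cap\mf a$ and $\mf h+\mf a$ are invariant under $HA$, hence under $G$. If $\mf a\subset\mf h$ we are done. So suppose $\mf h\cap\mf a=0$. The linear complements of $\mf a$ in $\mf h+\mf a$ form an affine space on which $G$ acts, and $A$ acts by translations. The $G$-orbit of $\mf h$ is compact. Hence $A$ fixes $\mf h$, and so does $G$.

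Now $\Gamma=H/H^0$ is a cocompact lattice in $G_1=G/H^0$. The closure $A_1$ of the image of $A$ is a connected abelian normal subgroup and $\Gamma A_1$ is dense. By Auslander's theorem \cite[8.24]{Ra} the closure of the image of a discrete subgroup in $G_1/A_1$ has solvable identity component. So $G_1$ is solvable. By Mostow's theorem \cite[3.3]{Ra} the lattice $\Gamma$ then meets the nilradical $N_1$ of $G_1$ in a cocompact subgroup. Thus $\Gamma N_1$ is closed and dense, and $G_1=N_1$ because $\Gamma$ is countable. This is impossible, since $\mf a$ embeds in the Lie algebra of $G_1$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{coco}.} The group $H$ of lemma \ref{stab} satisfies the hypotheses of lemma \ref{rigid}. So $H=G$ and $P$ is minimal. \qed

\section{Proof of Theorem \ref{criterion}}

Let $A$ be a closed normal vector subgroup of $G$ such that $P/A$ is minimal. We regard $A$ as a module under conjugation and fix a Euclidean norm on it. A \textit{walk} is a sequence $p_n=p_{n-1}\sigma_n$ in $P$, with all $\sigma_n$ in a finite subset of $\Sigma$, such that $p_n=v_nq_n$ with $v_n\in A$ and all $q_n$ in a compact set. The $v_n$ are unique up to a bounded sequence, and $|v_n|=O(n)$. We call a linear form $\ell\in A^*$ a \textit{barrier} if
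\[
\liminf_{n\to\infty}\ell(v_n)/n\geq0\quad\text{for every walk.}
\]
The barriers form a closed convex $G$-invariant cone. If $M\subset A$ is a submodule and $\ell$ vanishes on $M$, then $\ell$ is a barrier for $P$ and $A$ if and only if it is one for $P/M$ and $A/M$, since the walks correspond to each other.

Let $V$ be irreducible. A cocycle $u\in Z^1(G,V)$ gives a homomorphism $G\to V\rtimes L$ and hence a system $P_u$ over $V\rtimes L$. By the barriers of $u$ we mean those of $P_u$ for $A=V$.

\begin{theorem}\label{barrier}
Suppose that $P/N$ is minimal. Then $P$ is minimal if and only if, for every non-trivial irreducible $V$ and every $u\in Z^1(G,V)$ which is not a coboundary, zero is the only barrier of $u$.
\end{theorem}

We first study barriers for a general $A$. A \textit{direction} is a limit of vectors $v_k/|v_k|$, where $v_k\in A$, $|v_k|\to\infty$ and $p_k\sigma_k=v_kq_k$ with $\sigma_k\in\Sigma$ and all $p_k,q_k$ in a compact set.

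\begin{lemma}\label{dir}
\begin{enumerate}
\item[(a)] A form $\ell$ is a barrier if and only if it is non-negative on all directions.
\item[(b)] $P$ is cocompact if and only if zero is the only barrier.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w$ be a direction and $\eta>0$. We claim that there is a compact $Q_0\subset P$ with the following property. For every compact $Q\subset P$ there are $t>0$ and a finite $F\subset\Sigma$ such that for each $p\in Q$ some $\sigma\in F$ satisfies
\begin{equation}\label{steer}
p\sigma\in vQ_0\quad\text{with } v\in A,\ |v-tw|\leq\eta t .
\end{equation}
We may assume that the points $p_k$ in the definition of $w$ converge to some $p_*$ and that $q_k\in Y\times D$ with $D$ compact. Let $U$ be a compact neighborhood of $1$ with $|\rho(h)w-w|\leq\eta/2$ for $h\in U$, and put $Q_0=Y\times UD$. By \eqref{equi} there is an open neighborhood $O$ of $p_*$ such that for $p,p'\in O$ and all $\sigma$ the $G$-coordinates of $p\sigma$ and $p'\sigma$ differ by a left factor in $U$. Hence for $p\in O$ and large $k$ we have $p\sigma_k\in(\rho(h)v_k)Q_0$ with $h\in U$. Since $P/A$ is minimal and $Q$ is compact, every point of $Q$ is moved into $eO$ by some $\sigma'$, where $(\sigma',e)$ ranges over a finite subset of $\Sigma\times A$. For large $k$ the products $\sigma'\sigma_k$ and $t=|v_k|$ satisfy \eqref{steer}.

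(a) If $\ell(w)<0$, take $\eta$ small and $Q=Q_0$. Iterating \eqref{steer} gives a walk along which $\ell(v_n)$ decreases linearly. Conversely, a walk with $\liminf\ell(v_n)/n<0$ yields a direction on which $\ell$ is negative, because $|v_n|=O(n)$.

(b) If the compact set $Q$ meets every orbit, then every orbit meets $vQ$ for all $v\in A$. So all unit vectors are directions. Conversely, suppose that zero is the only barrier. By (a) and compactness there are finitely many directions $w_i$ and $\eta>0$ such that $\min_i\langle x,w_i\rangle\leq-3\eta$ for every unit vector $x$. Let $Q$ be a compact set with interior points which contains the corresponding sets $Q_0$. If $|v|$ is large, then by \eqref{steer} every point of $vQ$ can be moved into $v'Q$ with $|v'|\leq|v|-\eta\min_it_i$. Every orbit meets $AQ$. So every orbit meets a fixed compact set.
\end{proof}

The next lemma lets an orbit follow any path in $G$, with a controlled error in $A$.

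\begin{lemma}\label{shadow}
Let $D\subset G$ be compact and let $Q\subset P$ be compact with non-empty interior $Q^\circ$. There is a constant $C$ with the following property. If $p\in Q$ and $x_0,\dots,x_n\in G$, $n\geq1$, satisfy $x_{j-1}^{-1}x_j\in D$, then there is $\sigma\in\Sigma$ with
\[
x_0p\sigma\in v\,x_nQ^\circ,\qquad v=\sum_{j=1}^n\rho(x_{j-1})e_j,\qquad e_j\in A,\ |e_j|\leq C .
\]
In particular, if $\xi,\zeta\in\mf g$ centralize $\mf a$ and $[\xi,\zeta]\in\mf a$, then every barrier vanishes on $[\xi,\zeta]$.
\end{lemma}
\begin{proof}
For $(p,d)\in Q\times D$ there are $\sigma\in\Sigma$ and $e\in A$ with $p\sigma\in edQ^\circ$. By compactness finitely many $e$ suffice. The first claim follows by induction on $n$. The commutator of $\exp(n\xi)$ and $\exp(\pm n\zeta)$ is $\pm n^2[\xi,\zeta]\in A$. It is reached from $1$ in $4n$ bounded steps inside the centralizer of $A$, so the error $v$ is $O(n)$. Hence, if $[\xi,\zeta]\neq0$, both unit vectors on its line are directions.
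\end{proof}

We need two facts from representation theory. Write $\mf l=\mf z\oplus\mf s$ with $\mf z$ central and $\mf s$ semisimple. Let $\mf s=\mf k\oplus\mf a_0\oplus\mf u$ be an Iwasawa decomposition, and let $K$ and $B$ be the analytic subgroups of $L$ with Lie algebras $\mf k$ and $\mf b=\mf z\oplus\mf a_0\oplus\mf u$. Then $L=BK$, and $K$ has compact image in every representation. The first fact is essentially due to Vinberg \cite{Vi}.

\begin{lemma}\label{cone}
Let $W$ be an $L$-module. Let $\xi_0\in\mf a_0$ be an element of the open positive chamber on which distinct weights of $W$ take distinct values.
\begin{enumerate}
\item[(a)] Every non-zero invariant closed convex cone in $W$ contains a non-zero vector of an irreducible submodule.
\item[(b)] Let $W$ be irreducible and ordered. Then $\End_LW=\R$, the eigenspace of the largest eigenvalue of $\xi_0$ is a $B$-invariant line $\R w_0$, and every non-zero invariant closed convex cone contains $w_0$ or $-w_0$.
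\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal C$ be such a cone. If it contains a line, then it contains the non-zero submodule $\mathcal C\cap-\mathcal C$. So let $\mathcal C$ be pointed. By the Perron--Frobenius theorem each element of $\exp\mf z$ has an eigenvector in $\mathcal C$, and the eigenspace is a submodule. Passing to submodules, we may assume that $\mf z$ acts by real scalars and that $\mathcal C$ spans $W$. Let $\lambda$ be the largest eigenvalue of $\xi_0$ and $W_+$ its eigenspace. The operators $e^{-\lambda t}\exp(t\xi_0)$ converge to the projection onto $W_+$, so $\mathcal C\cap W_+\neq0$. Averaging over the centralizer of $\mf a_0$ in the image of $K$ gives a vector $w_0\neq0$ in $\mathcal C\cap W_+$ whose line is invariant under a minimal parabolic subalgebra. By the Poincar\'e--Birkhoff--Witt theorem the submodule generated by $w_0$ meets $W_+$ in $\R w_0$ only. Being completely reducible, it is therefore irreducible. This proves (a). If $W$ is irreducible, it follows that $W_+=\R w_0$. This line does not depend on $\mathcal C$ and is preserved by $\End_LW$, which gives (b).
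\end{proof}

Note that $V$ is ordered if and only if $V^*$ is.

\begin{lemma}\label{h1}
Let $V$ be a non-trivial irreducible $G$-module. Then restriction to $N$ is an isomorphism $H^1(G,V)\to\Hom_G(N,V)$. If $u$ is not a coboundary, then $G\to V\rtimes L$ is surjective.
\end{lemma}
\begin{proof}
Since $\mf l$ is reductive, $H^i(\mf l,V)=0$ for all $i$ by \cite[Theorem 10]{HS}. So a cocycle vanishing on $N$ is a coboundary. A non-zero $\varphi\in\Hom_G(N,V)$ is onto, and $G_1=G/\ker\varphi$ is an extension of $L$ by $V$. By the vanishing of $H^2$, $H^1$ and $H^0$, the Lie algebra of $G_1$ has subalgebras complementary to $V$, and $V$ permutes them simply transitively. So $G_1$ is the semidirect product of $V$ and the normalizer of one of them. The projection to $V$ is a cocycle extending $\varphi$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{barrier}.} If $P$ is minimal, so is its quotient $P_u$, and lemma \ref{dir}(b) applies. For the converse we use induction on $\dim N$. So let $N\neq1$, and let $P/M$ be minimal for every closed connected normal subgroup $M\neq1$ of $G$ contained in $N$. By theorem \ref{coco} we have to show that $P$ is cocompact. If the maximal torus of $N$ is not trivial, this follows by taking it for $M$.

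So let $N$ be simply connected and let $A$ be the last non-trivial term of its lower central series. By lemma \ref{dir}(b) it suffices to show that $A^*$ contains no non-zero barrier. If $A\neq N$, then $\mf a$ is central in $\mf n$ and spanned by brackets of elements of $\mf n$, so lemma \ref{shadow} applies. Let $A=N$. If there is a non-zero barrier, then by lemma \ref{cone}(a) there is one which factors through an irreducible quotient $V=N/M$. If $V$ is non-trivial, then $P/M=P_u$ for a cocycle $u$ extending $N\to V$, contrary to the hypothesis. If $V$ is trivial, it is a central line in $G/M$. By the definition of $N$ this line is spanned by a bracket, and lemma \ref{shadow} for $P/M$ gives a contradiction. \qed

\medskip

It remains to turn a barrier, which is an asymptotic notion, into a half-space containing an orbit. In the next two lemmata $G=V\rtimes L$ with $V$ non-trivial and irreducible, and $P/V$ is minimal.

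\begin{lemma}\label{half}
If $V$ is ordered and there is a non-zero barrier, then there are $y\in Y$ and $v_0\in V$ such that $\{c(y,\sigma)*v_0\,;\,\sigma\in\Sigma\}$ lies in an affine half-space.
\end{lemma}
\begin{proof}
Write $\ell g$ for $\ell\circ\rho(g)$ and take a $K$-invariant norm on $V$. By lemma \ref{cone}(b) for $W=V^*$ there is a barrier $\ell\neq0$ whose ray is $B$-invariant and which lies in a pointed invariant cone. There is a one-parameter subgroup $a_t$ of $B$ such that $\ell a_t=e^{-t}\ell$ and $\Ad(a_{-t})$ is bounded on $\mf b$ for $t\geq0$. Indeed, if $\mf z$ acts non-trivially, take $a_t$ central. Otherwise $\dim V>1$. Then $\xi_0$ has trace zero and a simple largest eigenvalue, so this eigenvalue is positive, and a positive multiple of $\xi_0$ generates $a_t$.

Let $g=bk\in BK=L$. We join $g$ to $1$ by the path
\[
bk\ \longrightarrow\ ba_Tk\ \longrightarrow\ ba_T\ \longrightarrow\ a_T\ \longrightarrow\ 1 .
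\]
The first and last legs consist of the points $ba_tk$ and $a_t$ for integers $0\leq t\leq T$. There $|\ell x|$ equals $e^{-t}|\ell g|$ and $e^{-t}|\ell|$. The middle legs consist of points $ba_Tk_i$ and $b_ia_T$, where $(k_i)$ and $(b_i)$ are chains in $K$ and $B$ which do not depend on $T$ and whose steps are exponentials of vectors of norm at most $1$. There $|\ell x|\to0$ as $T\to\infty$. All steps of the path lie in a compact set independent of $g$ and $T$. For large $T$ the sum of the numbers $|\ell x|$ along the path is at most $2|\ell g|+2|\ell|$.

Let $Q=Y\times U$, where $U$ is a compact neighborhood of $1$. By lemma \ref{shadow} there is a constant $C$ such that every point $(y',vg)$, with $v\in V$ and $g\in L$, can be moved into a set $v'Q^\circ$ with
\[
\ell(v')\leq\ell(v)+C(1+|\ell g|).
\]
We claim that for some $p=(y,h)\in Q$ the right hand side is at least $-1$ on the whole orbit of $p$. Otherwise every $p\in Q$ can be moved into a set $v'Q^\circ$ with $\ell(v')<-1$. By compactness finitely many elements of $\Sigma$ do this. Iterating, we get a walk with $\ell(v_n)\leq-n$, which is impossible.

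The forms $\ell g$ lie in a pointed closed cone. So there is $v_0\in V$ with $(\ell g)(v_0)\geq C|\ell g|$ for all $g\in L$. If $h\,c(y,\sigma)=vg$, then $\ell(h*c(y,\sigma)*v_0)=\ell(v)+(\ell g)(v_0)\geq-1-C$.
\end{proof}

\begin{lemma}\label{fix}
If $P$ is given by a subsemigroup $S$ and every form is a barrier, then $S$ fixes a point of $V$.
\end{lemma}
\begin{proof}
There are no directions, by lemma \ref{dir}(a). So the projection $\overline S\to L$ is proper, hence onto. The non-empty compact subsemigroup $\overline S\cap V$ of $V$ is $\{0\}$. Thus every element of $\overline S$ has an inverse in $\overline S$, and $\overline S\to L$ is an isomorphism. So $\overline S$ is the graph of a cocycle of $L$, and $H^1(L,V)=0$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{criterion}.} If $u$ is not a coboundary, then $G$ is transitive on $V$. So the conditions are necessary. Suppose that (a) holds and $S$ is not dense. Theorem \ref{barrier} gives a cocycle $u$, not a coboundary, with a non-zero barrier. If $V$ is ordered, some orbit lies in a half-space by lemma \ref{half}. If not, the cone of barriers is $V^*$, and some orbit is a point by lemma \ref{fix}. \qed

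\medskip

Suppose that the semisimple part of $L$ has finite center, and let $d=\dim\Hom(G,\R)$. Then $L$ acts properly, transitively and isometrically on the product $E$ of $\R^d$ and the symmetric space of $\Ad L$. Fix $o\in E$.

\begin{proposition}\label{horo}
In this situation a subsemigroup $S$ of $L$ is dense if and only if it generates a dense subgroup and $So$ meets every horoball of $E$.
\end{proposition}
\begin{proof}
The conditions are clearly necessary. If they hold, every Busemann function vanishing at $o$ takes a value less than $-1$ on $So$. By compactness of $E\cup\partial E$, for every $x$ outside some ball there is $s\in S$ with $d(x,so)<d(x,o)-1$. Taking $x=g^{-1}o$ and iterating, we see that $S$ is cocompact. So $\overline S$ is a group by lemma \ref{stab}.
\end{proof}

\noindent\textit{Proof of Corollary \ref{amen}.} Only sufficiency needs a proof. Here $E=\R^d$, and horoballs are half-spaces. A linear form which is bounded below on a semigroup is non-negative on it. So $S$ is dense in $L$ by proposition \ref{horo}. Suppose that $S$ is not dense in $G$ and take $u$ as in the proof of theorem \ref{criterion}. A point fixed by $S$ would be fixed by $G$. So $V$ is ordered, and $\dim V=1$ by lemma \ref{cone}(b), since $\mf a_0=0$. After a change of sign some orbit has a finite infimum $t$. Then the non-zero cocycle $g\mapsto g*t-t$ is non-negative on $S$. \qed

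\medskip

The following consequence extends the connected case of \cite[Theorem 2.1]{AM}.

\begin{corollary}
Let $G$ be amenable and without a quotient isomorphic to the connected $ax+b$ group. Then every somewhere dense finitely generated subsemigroup of $G$ is dense.
\end{corollary}
\begin{proof}
It generates a dense subgroup. Every half-space semigroup of $G$ is defined by a homomorphism onto $\R$, and a finitely generated subsemigroup of $[0,\infty)$ is closed and discrete.
\end{proof}

\section{The number of topological generators of a connected Lie group}

We first settle the reductive case. The idea of using an elliptic element and a conjugate of it is taken from \cite{AV1}. Inverting the conjugate takes care of an infinite center.

\begin{lemma}\label{red}
Let $n>d=\dim\Hom(L,\R)$, and let $n\geq2$ if $L$ is not abelian. Then some $n$ elements generate a dense subsemigroup of $L$.
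\end{lemma}
\begin{proof}
The abelian case is \cite[Theorem 4.1]{AM}. So let $\mf s\neq0$, and let $\mf t$ be a Cartan subalgebra of $\mf k$. Its centralizer in $\mf s$ is a Cartan subalgebra \cite[Proposition 6.60]{Kn}. Hence there is $\xi\in\mf t$ which is regular in $\mf s$ and for which $\Ad\exp\xi$ has finite order. Call a root $\alpha$ of $\mf s_\C$ positive if $\alpha(\xi)/i>0$. Put $e=\sum e_\alpha$ and $e'=\sum c_\alpha e_{-\alpha}$, where the sums of root vectors run over the simple roots. Choose the $c_\alpha\neq0$ so that the simple roots take distinct values on $[e,e']$. The complex algebra generated by $\xi$ and $e+e'$ contains $e$ and $e'$, hence $[e,e']$, hence all $e_{\pm\alpha}$. So it is $\mf s_\C$.

Now $e+e'\in[\mf s_\C,\xi]$, and generation is a Zariski open condition. So there is $\zeta\in\mf s$ such that $\xi$ and $[\zeta,\xi]$ generate $\mf s$. Then so do $\xi$ and $\Ad(h)\xi$ for $h=\exp t\zeta$ with small $t\neq0$. Exponentials of sufficiently small generators of $\mf s$ generate a dense subgroup of $[L,L]$, by Kuranishi's theorem \cite[Theorem 2.1]{BG}. Dividing $\xi$ by a large integer, we may thus assume that $a=\exp\xi$ and $b=ha^{-1}h^{-1}$ generate a dense subgroup of $[L,L]$. Some power $a^m$ is central, so $a^mb^m=1$.

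Let $L'=\overline{[L,L]}$. Choose $z_1,\dots,z_n\in\exp\mf z$ with product $1$ which generate a cocompact subgroup of $L/L'$. Put $g_1=az_1$, $g_2=bz_2$ and $g_i=z_i$ for $i>2$. Then $g_1^m\cdots g_n^m=1$, so the semigroup generated by the $g_i$ is a group. Taking commutators, we see that the closed group generated by the $g_i$ contains $L'$, whatever the $z_i$ are. Hence our semigroup is cocompact. By lemma \ref{open} it stays cocompact if we change the $z_i$ slightly. By Kronecker's theorem we can do this so that they generate a dense subgroup of $L/L'$. The closure of the new semigroup is a group by lemma \ref{stab}, and hence is $L$.
\end{proof}

Only finitely many non-trivial irreducible modules $V$ have $H^1(G,V)\neq0$, by lemma \ref{h1}. We call them \textit{essential}. For each of them choose cocycles $u_{V,1},\dots,u_{V,m_V}$ whose classes form a basis of $H^1(G,V)$ over the division algebra $\End_GV$. Then
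\begin{equation}\label{onto}
(u_{V,j}):N\longrightarrow\bigoplus_VV^{m_V}\quad\text{is a surjective homomorphism.}
\end{equation}
Indeed, its image is a submodule on which no non-zero homomorphism to an irreducible module vanishes. Note also that $u(\nu g)=u(\nu)+u(g)$ for $\nu\in N$.

\medskip

\noindent\textit{Proof of Theorem \ref{formula}.} Suppose that $g_1,\dots,g_n$ generate a dense subsemigroup $S$. Then (a) holds, and the evaluation map $Z^1(G,V)\to V^n$ is injective. Suppose that it is onto and that $\mathcal C\neq0$ is a pointed invariant closed convex cone in $V$. Choose $u\neq0$ with all $u(g_i)\in\mathcal C$. Then $u(S)\subset\mathcal C$, so $u(G)\subset\mathcal C$. As $u(g^{-1})=-\rho(g)^{-1}u(g)$, we get $u=0$. This contradiction proves (b).

Conversely, let $n$ satisfy (a) and (b). The trivial module gives $n>d$. By lemma \ref{red} there are $g_1,\dots,g_n\in G$ whose images $\bar g_i$ generate a dense subsemigroup of $L$. We will correct them by elements of $N$.

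Let $V$ be essential. For $\xi\in V^n$ let $S_\xi\subset V\rtimes L$ be the semigroup generated by the pairs $(\xi_i,\bar g_i)$. Put
\[
E_0=\{(v-\rho(g_i)v)_i\,;\,v\in V\},\qquad\dim E_0=\dim V .
\]
By lemma \ref{fix} all forms are barriers for $S_\xi$ if and only if $\xi\in E_0$. We claim that there is an $\End_GV$-subspace $E_1\supset E_0$ of $V^n$ with $\dim E_1\geq\dim Z^1(G,V)$ such that $S_\xi$ has no non-zero barrier for $\xi\in E_1\setminus E_0$.

If $V$ is not ordered, take $E_1=V^n$. Let $V$ be ordered, let $\ell\in V^*$ be the vector $w_0$ of lemma \ref{cone}(b), and let $\mathcal K$ be the set of $\xi$ for which $\ell$ is a barrier for $S_\xi$. Whether a sequence of words in the generators defines a walk depends only on the $\bar g_i$. After $k$ steps of a walk starting in $L$, the vector $v_k$ is a linear function of $\xi$ of norm $O(k)$. Hence $\mathcal K$ is a closed convex cone, and $-\ell$ is a barrier exactly for $\xi\in-\mathcal K$. By lemma \ref{cone}(b) there is a non-zero barrier only if $\xi\in\mathcal K\cup-\mathcal K$. If both $\ell$ and $-\ell$ are barriers, all forms are, by irreducibility. So $\mathcal K\cap-\mathcal K=E_0$. Hence $\mathcal K/E_0$ is a pointed closed cone, and some hyperplane $E_1$ of $V^n$ meets $\mathcal K$ exactly in $E_0$. Since $\End_GV=\R$ and the inequality in (b) is strict, the claim follows.

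We have $\dim Z^1(G,V)=\dim V+m_V\dim\End_GV$. So there are vectors $\xi^{V,1},\dots,\xi^{V,m_V}\in E_1$ which are independent modulo $E_0$ over $\End_GV$. By \eqref{onto} there are $\nu_i\in N$ with $u_{V,j}(\nu_ig_i)=\xi^{V,j}_i$ for all $V$, $i$ and $j$. Then $(u(\nu_ig_i))_i\in E_1\setminus E_0$ for every $u\in Z^1(G,V)$ which is not a coboundary. By theorem \ref{barrier} the elements $\nu_ig_i$ generate a dense subsemigroup. \qed

\medskip

\noindent\textit{Proof of Corollary \ref{gap}.} Evaluation at generators of a dense subgroup is injective. So $n=d_{gr}G$ satisfies (a) and the weak inequalities in (b), and $n+1$ satisfies the strict ones. \qed

\medskip

The entries of table \ref{table1} follow from lemma \ref{h1}. In the first two rows there is no essential module. In the other rows there is exactly one, namely $\R$, $\C$, $\R^k$ and $\R^k$, with $\dim Z^1=m+1$, $2m+2$, $m+k$ and $m+k$. The first and the last of these are ordered.

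\section{Applications to extensions of hyperbolic systems}

In this section $G$ is amenable. So $L$ is the product of a compact group and $\R^d$. Let $\tau:G\to\R^d$ be the projection. On every irreducible module $G$ acts by similarities, and the logarithm of their ratio is a linear function of $\tau$. The ordered modules are those of dimension one. We put $\beta_n(x)=\beta(x)\beta(fx)\cdots\beta(f^{n-1}x)$.

Besides standard facts on hyperbolic sets \cite{Bow}, \cite{KH}, we use the following results. Call a map to $\R^m$ \textit{balanced} if its sums over the periodic orbits lie in no closed linear half-space.
\begin{enumerate}
\item[(i)] For a compact connected Lie group the transitive maps contain an open dense set of $C^r$ maps. For $\R^m$ they contain an open dense subset of the open set of balanced $C^r$ maps \cite{FMT}.
\item[(ii)] A H\"older function $\varphi$ on $X$ with non-negative periodic sums satisfies $\varphi+\psi\circ f-\psi\geq0$ for some continuous $\psi$ \cite{Bou}.
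\end{enumerate}

Fix a non-separated map $\beta^0$. By (ii) the map $\tau\beta^0$ is balanced. From now on $\beta$ ranges over a small neighborhood $\mathcal U$ of $\beta^0$, which we shrink finitely often. We attach to each $\beta$ a system, using holonomies as in \cite{MNT}. These need not exist along all orbits. So we only admit words along which $\tau$ grows slowly.

Expanding a product of block triangular matrices, for a composition series of $\mf g$, gives a constant $\kappa$ depending only on $G$ such that
\begin{equation}\label{growth}
\|\Ad(g_1\cdots g_n)^{\pm1}\|\leq Cn^{\dim G}\exp\bigl(\kappa\max_{j\leq n}|\tau(g_1\cdots g_j)|\bigr)
\end{equation}
for $g_i$ in a given compact set. Let $\pi:\Omega\to X$ be the coding by a Markov partition. Here $\Omega$ is a transitive subshift of finite type, whose shift we also call $f$. The map $\pi$ is H\"older and bounded-to-one, and the points $x$ with $\pi^{-1}\pi x=\{x\}$ are dense. So proper closed sets have proper images, and transitivity may be tested over $\Omega$. We regard functions on $X$ as functions on $\Omega$. There is $\theta<1$ such that the values of a $C^r$ map at two sequences which agree for $|i|\leq k$ are $O(\theta^k)$ apart. Choose $\varepsilon>0$ with $\theta e^{6\kappa\varepsilon}<1$. After passing to longer blocks we have a function $\varphi$ on the symbols with $|\varphi(x_0)-\tau\beta(x)|\leq\varepsilon$, and a symbol $0$ which is avoided by some periodic orbit. Extend $\varphi$ additively to words.

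A \textit{loop} is a word $w$ starting with $0$ such that $w0$ is admissible. A \textit{past} is a left infinite sequence $y$ such that $y0$ is admissible, and a \textit{future} is an admissible right infinite sequence $z$ starting with $0$. Thus $y.z\in\Omega$. The semigroup $\Sigma_{\rm all}$ of loops acts on the space $Y_{\rm all}$ of pasts by concatenation, and contracts the usual metric by $1/2$. For a constant $C_0$, to be chosen below, let $\Sigma$ be the set of loops $w$ with $|\varphi(w)|<2\varepsilon|w|$ and
\begin{equation}\label{slow}
|\varphi(v)|\leq2\varepsilon|v|+C_0\quad\text{for every prefix and every suffix $v$ of $w$.}
\end{equation}
This is a semigroup. Let $Y$ be the closure of the set of left infinite concatenations of its elements. All suffixes of points of $Y$ satisfy the inequality in \eqref{slow}.

We now compare products along sequences with a common half. For pasts $y,y'$ the element
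\begin{equation}\label{hs}
\beta_n(y'.z)\,\beta_n(y.z)^{-1}
\end{equation}
is the product of the elements $\beta(f^j(y'.z))\beta(f^j(y.z))^{-1}$, $0\leq j<n$, each conjugated by $\beta_j(y.z)$. Suppose that the prefixes of $z$ of length at most $n$ satisfy \eqref{slow}. By \eqref{growth} these factors tend to $1$ at a uniform exponential rate. So the elements \eqref{hs} lie in a compact set, satisfy a uniform Cauchy estimate in $n$, and are $O(\theta^k)$ close to $1$ if $y$ and $y'$ end in the same $k$ symbols. The symmetric statements hold for
\begin{equation}\label{hu}
\beta_n(f^{-n}(y.z))^{-1}\beta_n(f^{-n}(y.z')),\qquad y\in Y .
\end{equation}
Let $h(y;z,z')$ be the limit of \eqref{hu}. It is continuous in all arguments and in $\beta$. Fix a future $z_0$ and put
\begin{align*}
c(y,w)&=h(y;z_0,wz_0)\,\beta_{|w|}(y.wz_0)\\
&=\lim_{n\to\infty}\beta_n(f^{-n}(y.z_0))^{-1}\beta_{n+|w|}(f^{-n-|w|}(yw.z_0)).
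\end{align*}
The second expression gives the cocycle identity, and the first gives \eqref{equi}. We obtain a system $P(\beta)$ over $G$ based on $(Y,\Sigma)$. As $\Ad L$ is compact, no restriction on the words is needed in $L$. So the same formula defines a system $P_{\rm all}(\beta)$ over $L$ based on $(Y_{\rm all},\Sigma_{\rm all})$.

A loop which follows a periodic orbit $k$ times, with boundedly many other symbols, has $\tau c(y,w)=ks+O(1)$, where $s$ is the periodic sum. Since $\tau\beta^0$ is balanced, finitely many such loops allow us to decrease the norm of any large vector of $\R^d$ by a fixed amount. So $P_{\rm all}(\beta^0)$ is cocompact. By lemma \ref{open} all $P_{\rm all}(\beta)$ are cocompact, and each has an infinite trajectory, made of loops from one finite set, which stays in one compact set. We choose $C_0$ so large that the following two statements hold for all $\beta\in\mathcal U$.

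\begin{enumerate}
\item[(A)] There are a point $y_*.z_*\in\Omega$, in which $0$ occurs with bounded gaps, and loops $p_k$ which are prefixes of $z_*$, such that $|p_k|\to\infty$ and $(y_*,1)p_k\to(y_*,1)$ in $P_{\rm all}(\beta)$. All subwords $v$ of $y_*.z_*$ satisfy $|\varphi(v)|\leq\varepsilon|v|+C_0$.
\item[(B)] For each essential module of dimension one there are $p,q\in\Sigma$, independent of $\beta$, such that $\rho(\beta_{|p|}(x))\geq2$ if $x$ starts with $p$, and $\rho(\beta_{|q|}(x))\leq1/2$ if $x$ starts with $q$.
\end{enumerate}

For (A), the trajectory above gives a bounded forward orbit in $\Omega\times L$, and we take a recurrent point in its limit set. For (B), cocompactness gives arbitrarily long loops whose $\tau$-sum is within a fixed distance of a prescribed vector. Long such loops satisfy $|\varphi(w)|<2\varepsilon|w|$.

For every loop $w$ the words $p_k$, $p_kwp_k$ and $p^kwq^k$ lie in $\Sigma$ when $k$ is large, because the slack in the inequality $|\varphi|<2\varepsilon|\cdot|$ for $p_k$, $p^k$ and $q^k$ tends to infinity. In particular $y_*\in Y$.

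\begin{lemma}\label{trans}
If $P(\beta)$ is minimal, then $\beta$ is transitive. If the image of $\beta$ in a quotient of $L$ is transitive, then the corresponding quotient of $P_{\rm all}(\beta)$ is minimal.
\end{lemma}
\begin{proof}
Fix $s\in\Sigma$ and put $y_1=\cdots ss$. Let $y$ be any past and $z$ any future. For $w\in\Sigma$ put $w_m=s^mws^m$. The estimates for \eqref{hs} and \eqref{hu} give
\[
\beta_{|w_m|}(y.w_mz)=h_m\,c(y_1,w_m)\,h_m',
\]
where $h_m$ and $h'_m$ converge as $m\to\infty$, uniformly in $w$, to limits independent of $w$. For fixed $m$ the elements
\[
c(y_1,w_m)=c(y_1,s^m)\,c(y_1,w)\,c(y_1w,s^m)
\]
are dense in $G$, by minimality. So for all $g,g'$ there are orbit segments from arbitrarily near $(y.ss\cdots,g)$ to arbitrarily near $(y_1.z,g')$. The backward iterates of the points of the first kind are dense, and so are the forward iterates of those of the second kind. Hence $\beta$ is transitive.

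For the second claim take a long orbit segment from near $(y.z_0,g)$ to near $(y'.z_0,g')$. It spells a loop $w$, and the same estimates show that $(y,g)w$ is near $(y',g')$.
\end{proof}

\begin{lemma}\label{quot}
There is an open dense subset $\mathcal U_1$ of $\mathcal U$ on which $P(\beta)/N$ is minimal.
\end{lemma}
\begin{proof}
Small perturbations of the image of $\beta$ in a quotient group lift to small perturbations of $\beta$. So by (i) the image of $\beta$ in $\Ad L$ is transitive on an open dense set.

Next consider $L/[L,L]=(\R/\Z)^k\times\R^d$. Choose finitely many periodic orbits which show that $\tau\beta$ is balanced, and $2k$ further ones. They lie in an infinite totally disconnected basic set $X'\subset X$. Near $X'$ the image of $\beta$ lifts to a map to $\R^{k+d}$. Add to the lift a locally constant $\Z^k$-valued function which vanishes on the first orbits and whose sums over the others are large multiples of the $2k$ vectors $\pm e_i$. The result is balanced over $X'$. So by (i), on an open dense subset of $\mathcal U$, the image of $\beta$ in $L/[L,L]$ is transitive over some such $X'$. Let $\mathcal U_1$ be the intersection of the two open dense sets.

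Let $\beta\in\mathcal U_1$ and let $H\subset L$ be the group of lemma \ref{stab} for $P_{\rm all}(\beta)$. By lemma \ref{trans} it has dense image in $\Ad L$, so it contains $[L,L]$. If $H\neq L$, there is a non-trivial unitary character $\chi$ of $L$ which is trivial on $H$. A loop $w$ fixes $y=\cdots ww$, so $\chi(c(y,w))=1$. Hence the product of $\chi\beta$ is $1$ over each periodic orbit through $0$. The same follows for any periodic orbit of $\Omega$, by comparing loops which follow it $n$ and $n+1$ times and letting $n\to\infty$. Since $\pi$ is bounded-to-one, Liv\v{s}ic's theorem shows that a positive power of $\chi\beta$ is a coboundary over $X$. This contradicts transitivity over $X'$. So $P_{\rm all}(\beta)$ is minimal.

Now let $Z\subset Y\times L$ be non-empty, closed and $\Sigma$-invariant. Applying the $p_k$ to a point of $Z$ and passing to a limit, we find a point of $Z$ over $y_*$. After a translation $(y_*,1)\in Z$. Given $g\in L$, choose a loop $w$ with $(y_*,1)w$ close to $(y_*,g)$. By (A) and \eqref{equi} the point $(y_*,1)p_kwp_k\in Z$ is also close to $(y_*,g)$ for large $k$. Thus $Z$ contains $\{y_*\}\times L$, hence the dense set $y_*\Sigma\times L$.
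\end{proof}

We now remove the barriers. By \eqref{onto}, any small change of the functions $u_{V,j}\circ\beta$ is realized by multiplying $\beta$ on the left by a small $N$-valued map. This does not change the image of $\beta$ in $L$.

\begin{lemma}\label{one}
Arbitrarily near $\beta^0$ there is a non-empty open set $\mathcal U_2\subset\mathcal U$ with the following property. If $\beta\in\mathcal U_1\cap\mathcal U_2$, $V$ is essential of dimension one and $u\in Z^1(G,V)$ is not a coboundary, then $u$ has no non-zero barrier.
\end{lemma}
\begin{proof}
Fix $V=\R$ and let $p,q$ be as in (B). Put $a=\rho\circ\beta$ and let $a_j$, $j\in\Z$, be the multiplicative cocycle over $f$ generated by $a$. Put $T\psi=a\cdot\psi\circ f$ and $S_n=\sum_{j=0}^{n-1}T^j$, so that $u(\beta_n(x))=S_n(u\circ\beta)(x)$. For a loop $w$ let $x_w=\cdots pp.wqq\cdots$ and
\[
I_w(b)=\sum_{j\in\Z}a_j(x_w)\,b(f^jx_w).
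\]
The series converges exponentially. If $u$ is a coboundary, then $I_w(u\circ\beta)=0$.

Suppose that $\beta\in\mathcal U_1$ and that $u$ has a non-zero barrier. By lemma \ref{half}, after replacing $u$ by $-u$ if necessary, there are $y\in Y$ and $C$ such that $b=u\circ\beta$ satisfies
\[
S_{|\sigma|}b(y.\sigma z_0)\geq-C\bigl(1+a_{|\sigma|}(y.\sigma z_0)\bigr)\quad\text{for all }\sigma\in\Sigma .
\]
Take $\sigma=p^kwq^k$, divide by $a_{k|p|}(y.\sigma z_0)$ and let $k\to\infty$. We get $I_w(b)\geq0$ for every loop $w$. Let $b_j=u_{V,j}\circ\beta$, and let $\Delta(\beta)\subset\R^{m_V}$ be the convex hull of the points $(I_w(b_j)/I_w(1))_j$. We have shown that there is no barrier of the stated kind if $0$ is an interior point of $\Delta(\beta)$. This is an open condition on $\beta$, since finitely many $w$ suffice.

We claim that $0\in\overline{\Delta(\beta^0)}$. Otherwise there are $\delta>0$ and a cocycle $u$, not a coboundary, such that $b=u\circ\beta^0-2\delta$ satisfies $I_w(b)\geq0$ for all $w$. Let $x\in\Omega$ and $n\geq1$. Extend $x_0\cdots x_{n-1}$ to a loop $w$ by boundedly many symbols, and let $x'$ be the shift of $x_w$ which agrees with $x$ in these $n$ places. Then $\sum_ja_j(x')b(f^jx')\geq0$. The terms with $j<0$ or $j\geq n$ contribute $O(1+a_n(x))$. For $0\leq j<n$ we have
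\[
a_j(x')\,b(f^jx')=\lambda\,a_j(x)\bigl(b(f^jx)+O(\theta^{\min(j,n-j)})\bigr),
\]
where $\lambda=a_{\lfloor n/2\rfloor}(x')/a_{\lfloor n/2\rfloor}(x)$ is bounded away from $0$ and $\infty$. The error term is less than $\delta$ unless $j$ is within a bounded distance of $0$ or $n$. Hence, with $C$ independent of $n$,
\[
S_n(b+\delta)+C(1+T^n1)\geq0\quad\text{on }X .
\]
Modulo $(T-1)C(X)$ the left hand side equals $n(b+\delta)+2C$. For large $n$ we obtain $\psi\in C(X)$ with $u\circ\beta^0+T\psi-\psi\geq0$. Choose $\xi\in\mf n$ with $u(\exp t\xi)=t$ and put $\gamma=\exp(\psi\xi)$. Then $u(\gamma(x)^{-1}\beta^0(x)\gamma(fx))\geq0$. So $\beta^0$ is separated, a contradiction.

The functionals $I_w/I_w(1)$ are probability measures on $X$, each carried by one orbit, and infinitely many orbits occur. So a small smooth change of the $b_j$ makes $m_V+1$ of our points affinely independent. By the claim, $\Delta$ then has an interior point close to $0$. Subtracting this constant vector from $(b_j)$ makes $0$ an interior point. We can do this for all $V$ at once.
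\end{proof}

Let $\beta\in\mathcal U_1$. Call a sequence $x=y.\sigma_1\sigma_2\cdots$ \textit{tame} if $y\in Y$, the $\sigma_i$ lie in a finite subset of $\Sigma$, and the image of $c(y,\sigma_1\cdots\sigma_n)$ in $L$ stays bounded. For an irreducible module $V$ let $\mathcal N_V$ be the $\End_GV$-space of all $b\in C^r(\mathcal M,V)$ such that
\begin{equation}\label{sum}
\sum_{j=0}^{n-1}\rho(\beta_j(x))\,b(f^jx)=o(n)\quad\text{for every tame }x .
\end{equation}
It depends only on the image of $\beta$ in $L$. For $b=u\circ\beta$ the sum is $u(\beta_n(x))$, and $\beta_n$ differs from $c$ by bounded factors. So $u\circ\beta\in\mathcal N_V$ if every form is a barrier of $u$.

\begin{lemma}\label{codim}
The space $\mathcal N_V$ has infinite codimension in $C^r(\mathcal M,V)$.
\end{lemma}
\begin{proof}
Let $\Omega_l$ be the set of sequences in which any $l$ consecutive symbols include $0$. Then $X_l=\pi(\Omega_l)$ is a proper closed invariant subset of $X$. The forward orbit of a tame sequence accumulates only on some $\Omega_l$. It suffices to find, for each $l$, a function $b\notin\mathcal N_V$ which vanishes on $X_l$. For then we can choose functions $b^1,b^2,\dots$ and tame sequences $x^1,x^2,\dots$ such that the sum in \eqref{sum} for $b^i$ is $o(n)$ at $x^1,\dots,x^{i-1}$ but not at $x^i$. These functions are independent modulo $\mathcal N_V$.

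Let $O$ be a small relatively compact open neighborhood of $(y_*,1)$ in $Y\times L$, and let $F\subset\Sigma$ be given by lemma \ref{open}. Enlarge $l$ so that it exceeds the lengths of the words in $F$ and the gaps in $y_*.z_*$. Choose a loop $w$ such that the orbit of $\pi(y_*.wz_*)$ contains a point $x_1\notin X_l$. This orbit accumulates only on $X_l$. So there is a smooth function $\psi\geq0$ with $\psi(x_1)=1$ whose support misses $X_l$ and is visited by the orbit only once.

Take $k$ large. Starting at $(y_*,1)$, apply $p_kwp_k$, return to $O$ by a product of elements of $F$, and repeat. By compactness the returns can be taken of bounded length. So the sequence $x$ which is spelled is tame. Each of its forward iterates is close to $\Omega_l$ or to the corresponding iterate of $y_*.wz_*$. Hence $x$ visits the support of $\psi$ exactly once in each cycle, and then it is close to $x_1$. Every cycle starts in $O$ and continues with the same word $p_kwp_k$. By \eqref{equi} and the continuity of $h$, if $O$ is small and $k$ is large, the similarities $\rho(\beta_j(x))$ at the visiting times differ from one fixed similarity by factors within $1/2$ of the identity. The required size of $O$ does not depend on $w$, since conjugation by a similarity preserves operator norms. So for $b=\psi\cdot v$ with $v\neq0$ the sum in \eqref{sum} grows linearly.
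\end{proof}

\noindent\textit{Proof of Theorem \ref{dyn}.} Take $\beta\in\mathcal U_1\cap\mathcal U_2$. By lemma \ref{codim}, after a small $N$-valued perturbation the functions $u_{V,j}\circ\beta$ are independent modulo $\mathcal N_V$ over $\End_GV$, for each essential $V$ of dimension greater than one. Such a $V$ is not ordered. So if a cocycle $u\in Z^1(G,V)$ has a non-zero barrier, then all forms are barriers, $u\circ\beta\in\mathcal N_V$, and $u$ is a coboundary. Together with lemma \ref{one} and theorem \ref{barrier} this shows that $P(\beta)$ is minimal.

For all $\beta'$ near $\beta$ the system $P(\beta')$ is cocompact by lemma \ref{open}, and $P(\beta')/N$ is minimal by lemma \ref{quot}. So $P(\beta')$ is minimal by theorem \ref{coco}, and $\beta'$ is transitive by lemma \ref{trans}. Thus every non-separated map $\beta^0$ lies in the closure of the interior of the set of transitive maps. \qed

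\end{document}
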